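\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\MM}{\mathcal M}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\CC}{\mathfrak C}
\newcommand{\ee}{\mathbf e}
\newcommand{\nn}{\mathbf n}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The sharp constant in a rectifiability criterion]{Layer potentials and quantitative rectifiability: the sharp constant for DMO coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

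\begin{abstract}
A measure which is flat in a ball of $\R^{n+1}$ has a big uniformly rectifiable piece, provided that the gradient of its single layer potential has small mean oscillation. We determine how small: the optimal threshold is the oscillation produced by a thin uniform slab. This is new already for the Riesz transform. The coefficients only need to have Dini mean oscillation, and we assume neither $L^2$-boundedness of the operator nor a thin boundary. With a smaller threshold, flatness can be dropped too. We use a condition linking the coefficients to the tails of the measure, and we show that without it the criterion stated by Merlo, Mourgoglou and Puliatti fails. The main tool is a one-sided Rellich inequality for subsolutions.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{History and state of the art}
By a theorem of Nazarov, Tolsa and Volberg \cite{NToVa}, an $n$-Ahlfors regular measure in $\R^{n+1}$ with $L^2$-bounded Riesz transform is uniformly rectifiable. The two-phase problem for harmonic measure \cite{AMT17,AMTV} requires a criterion for measures without lower density bounds. Girela-Sarri\'on and Tolsa \cite{GT} found one: if $\mu$ is flat in a ball $B$, and its Riesz transform is a bounded operator with small mean oscillation on $B$, then a fixed part of $\mu|_B$ lies on a uniformly rectifiable set.

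Versions for the gradient of the single layer potential are due to Puliatti \cite{Pu} for H\"older coefficients, and to Molero, Mourgoglou, Puliatti and Tolsa \cite{MMPT} and Merlo, Mourgoglou and Puliatti \cite{MMP} under a double Dini condition. For the Riesz transform, Tolsa \cite[Theorem 1.5]{To} recently replaced flatness by the existence of a much smaller ball of comparable density. He also bounded from below the sum of the oscillation and the squared $L^2$ norm of the upper density \cite[Theorem 1.2]{To}. In all these results the constants are unspecified.

\subsection{Motivation and setting}
Let $n\ge2$. We consider real, possibly nonsymmetric, matrices $A$ on $\R^{n+1}$ with $\langle A\xi,\xi\rangle\ge\Lambda^{-1}|\xi|^2$ and $|A\xi|\le\Lambda|\xi|$. Write $\bar A_B$ for the mean of $A$ on a ball $B$, and $\omega_A(r)$ for the supremum of the means of $|A-\bar A_B|$ over balls $B$ of radius $r$. We say that $A\in\mathrm{DMO}$ if $\int_0^1\omega_A(t)\,dt/t<\infty$. Let $\Gamma_A$ be the fundamental solution of $L_A=-\dv(A\nabla)$, and put
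\[
T_\ve\mu(x)=\int_{|x-y|>\ve}\nabla_1\Gamma_A(x,y)\,d\mu(y).
\]

From now on $\mu$ is a Radon measure with $\diam\supp\mu\le R$, and $B$ is an open ball with $\mu(B)>0$. We set $\Theta(B)=\mu(B)/r(B)^n$ and
\[
\osc(\mu,B)=\liminf_{\ve\to0}\ \inf_{c\in\R^{n+1}}\frac1{\Theta(B)^2\mu(B)}\int_B|T_\ve\mu-c|^2\,d\mu .
\]
If $T_\ve\mu$ converges in $L^2(\mu|_B)$, this is the usual normalized mean oscillation of the principal value. Fix $\alpha\in(0,1)$ and consider these conditions:
\begin{itemize}
\item[(a)] $r(B)\le\lambda$ and $\sum_{j\ge0}2^{-\alpha j}\Theta(2^jB)\le\CC_1\Theta(B)$;
\item[(b)] $\Theta(B(x,r))\le\CC_2\Theta(B)$ for $x\in B$ and $0<r<2r(B)$;
\item[(c)] $\int_B\dist(x,L)\,d\mu\le\delta\,r(B)\mu(B)$ for a hyperplane $L$ through the center of $B$, with unit normal $\ee$.
\end{itemize}

Theorem 1.1 of \cite{MMP} assumes (a)--(c) and three further hypotheses: $\int_0^1\omega_A(t)\log(1/t)\,dt/t<\infty$, the ball $B$ has thin boundary, and the operator with kernel $\nabla_1\Gamma_A$ has norm $\lesssim\Theta(B)$ on $L^2(\mu|_B)$. (Its large-scale condition on $\omega_A$ holds for every bounded $A$.) It asserts that, if $\delta$, $\lambda$ and $\osc(\mu,B)$ are small enough, then $\mu(B\cap\Sigma)\ge\theta\mu(B)$ for some uniformly rectifiable set $\Sigma$. This statement needs a correction.

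\begin{proposition}\label{p:counter}
Let $0<\gamma<\alpha$. There are a scalar matrix $A\in C^\gamma$, a measure $\mu$ and balls $B_k$ which satisfy all the hypotheses of \cite[Theorem 1.1]{MMP}, with fixed constants and with $\delta$, $\lambda$ and $\osc(\mu,B_k)$ tending to $0$, such that $\mu|_{B_k}$ is absolutely continuous with respect to Lebesgue measure.
\end{proposition}

The reason is that distant mass can create a field much larger than $\Theta(B)$. A small variation of $A$ inside $B$ then turns this field into an oscillation of size $\Theta(B)$. To exclude this we add the condition
\begin{itemize}
\item[(d)] $\varpi(r(B))\sum_{j\ge0}\Theta(2^jB)\le\lambda\,\Theta(B)$,
\end{itemize}
where
\[
\varpi(r)=\int_0^\infty\omega_A(t)\min\{1,(r/t)^\beta\}\,\frac{dt}t,\qquad\beta=\frac{1+\alpha}2 .
\]
Condition (d) is empty for constant $A$. By (a), the sum in (d) is $\lesssim(R/r(B))^\alpha\Theta(B)$. Hence (d) also holds in all small balls if $A\in C^\gamma$ with $\gamma>\alpha$. By Proposition \ref{p:counter}, it cannot be omitted if $\gamma<\alpha$.

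\subsection{Main results I: the sharp constant}
A set $\Sigma$ is \emph{$M$-uniformly rectifiable} ($M$-UR) if it is $n$-Ahlfors regular with constant $M$ and, for $x\in\Sigma$ and $r<\diam\Sigma$, some $M$-Lipschitz image of an $n$-ball of radius $r$ covers a part of $\Sigma\cap B(x,r)$ of measure at least $r^n/M$. Under (b) we have $\mu=\theta_\mu\HH^n$ on $B\cap\Sigma$. With $\nn$ the unit normal of $\Sigma$, put
\[
J=\frac{\theta_\mu}{\langle\bar A_B\nn,\nn\rangle},\qquad
\QQ(\mu,B,\Sigma)=\osc(\mu,B)+\frac1{12\,\Theta(B)^2\mu(B)}\int_{B\cap\Sigma}J^2\,d\mu .
\]
Thus $J$ is the size of the jump across $\Sigma$ of the field with frozen coefficients. Let $v_n$ be the volume of the unit ball of $\R^n$, and set
\[
\tau_*=\frac1{12\,v_n^2\,\langle\bar A_B\ee,\ee\rangle^2}.
\]
By \emph{the data} we mean $n,\Lambda,\alpha,R,\CC_1,\CC_2$ and a Dini majorant of $\omega_A$.

\begin{theorem}\label{t:sharp}
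Let $A\in\mathrm{DMO}$ and $\kappa\in(0,1)$. There are $\delta,\lambda,M>0$, depending only on $\kappa$ and the data, such that under \textup{(a)--(d)} some $M$-UR set $\Sigma$ satisfies
\begin{equation}\label{e:main}
\QQ(\mu,B,\Sigma)\ge(1-\kappa)\,\tau_* .
\end{equation}
\end{theorem}

Since $J\le\Lambda\CC_2\Theta(B)/v_n$, we obtain at once the following criterion.

\begin{corollary}\label{c:crit}
In the situation of Theorem \ref{t:sharp},
\[
\mu(B\cap\Sigma)\ge\frac1{\Lambda^4\CC_2^2}\Bigl(1-\kappa-\frac{\osc(\mu,B)}{\tau_*}\Bigr)\mu(B).
\]
\end{corollary}

So every oscillation bound below $\tau_*$ gives a big uniformly rectifiable piece. No bound above $\tau_*$ does. More precisely, for each constant matrix, \eqref{e:main} is asymptotically an equality for every value of the oscillation in $[0,\tau_*]$; see Section \ref{s:ex}. For the Laplacian, the proportion in Corollary \ref{c:crit} is optimal in this whole range as $\CC_2\downarrow1$. For the Riesz kernel $x/|x|^{n+1}$ the threshold is $|\mathbb S^n|^2/(12v_n^2)$, which equals $4/3$ in $\R^3$.

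Apart from the sharp constant, Corollary \ref{c:crit} uses one Dini integral instead of two, and needs no thin boundary and no operator bound.

\subsection{Main results II: the criterion without flatness}

\begin{theorem}\label{t:noflat}
Let $A\in\mathrm{DMO}$ and $s\in(0,1)$. There are $c,\lambda,M>0$, depending only on $s$ and the data, with the following property. If \textup{(a), (b), (d)} hold and $\mu(sB)\ge(1-s)\mu(B)$, then $\QQ(\mu,B,\Sigma)\ge c$ for some $M$-UR set $\Sigma$. In particular, if $\osc(\mu,B)\le c/2$, then $\mu(B\cap\Sigma)\gtrsim\mu(B)$.
\end{theorem}

The condition on $\mu(sB)$ holds for some $s$ whenever a doubling ball has thin boundary. For constant $A$ our proofs allow $\alpha=1$. Hence, for compactly supported measures, both the smaller ball and the operator bound can be removed from \cite[Theorem 1.5]{To}.

We do not find the best proportion in Corollary \ref{c:crit} for $\CC_2>1$, and we do not treat the adjoint operator. The constants $\delta,\lambda,M$ come from compactness.

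\subsection{Outline of the paper}
Section \ref{s:pre} collects known results. Section \ref{s:rel} contains the main new idea. We apply the Rellich identity to the largest minorant of a subsolution that is monotone in one direction. The creases of this minorant contribute with a favorable sign, as in the contact set arguments of Alexandrov, Bakelman and Pucci. This replaces the variational argument of \cite{ENV,GT} and loses no constant.

In Section \ref{s:ker} we freeze the coefficients at the scale $|x-y|$, as in \cite{MMPT}. We keep a matrix factor in front of the frozen kernel, and this saves one Dini integral. In Section \ref{s:smooth} we replace $\mu$ by a smooth measure. Approximations of this kind appear in \cite{ENV,GT,To}; we need the exact cost, which is $J^2/12$. A density term of the same nature occurs in the planar curvature identity of Tolsa and Verdera \cite{TV}. The theorems are proved in Section \ref{s:proof}, and the examples are in Section \ref{s:ex}.

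\section{Preliminaries and notation}\label{s:pre}

\subsection{General notation}
A measure $\sigma$ has \emph{growth} $C_0$ if $\sigma(B(x,r))\le C_0r^n$ for all $x$ and $r$. For a convolution kernel $k$ we write $k\sigma$, $k_\ve\sigma$ and $k_*\sigma$ for the full, truncated and maximal integrals.

Let $\mathscr E$ be the set of constant symmetric matrices with eigenvalues in $[\Lambda^{-1},\Lambda]$. For a constant matrix $E$ put $K_E=\nabla\Gamma_E$. This kernel is odd and depends only on the symmetric part of $E$. Define
\[
\MM_\ve\sigma(x)=\sup_{t>0,\ t\ge\ve}\ \sup_{E\in\mathscr E}\bigl(|K_{E,t}\sigma(x)|+|\partial_EK_{E,t}\sigma(x)|\bigr),\qquad\ve\ge0 .
\]
Given $E\in\mathscr E$, let $\rho$ be a smooth probability density, supported in $B(0,1)$, which is a function of $\langle E^{-1}w,w\rangle$. Put $\rho_t=t^{-n-1}\rho(\cdot/t)$. Then $|K_E*\rho_t|\lesssim t^{-n}$, and $K_E*\rho_t=K_E$ outside $B(0,t)$ by the mean value property.

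For $N\ge1$ and a scalar or vector $p$, let
\begin{equation}\label{e:Phi}
\Phi_N(p)=2\int_0^N(|p|-\varsigma)^+\,d\varsigma .
\end{equation}
This function is convex and $2N$-Lipschitz, and $D^2\Phi_N\le2I$. Also $\Phi_N(p)\le|p|^2$, with equality for $|p|\le N$.

\subsection{The gradient of the fundamental solution}
We recall from \cite{MMPT} that $\omega_A(t)\approx\omega_A(2t)$, and that $A\in\mathrm{DMO}$ has a uniformly continuous representative. For $|x-y|\le R+2$,
\begin{equation}\label{e:size}
|\nabla_1\Gamma_A(x,y)|+|x-y|\,|\nabla_1\nabla_2\Gamma_A(x,y)|\lesssim|x-y|^{-n},
\end{equation}
see \cite[Lemma 3.9]{MMPT}. If $|x-x'|\le t$ and $D\le|x-y|,|x'-y|\le R+2$, then
\begin{equation}\label{e:mod}
|\nabla_1\Gamma_A(x,y)-\nabla_1\Gamma_A(x',y)|\lesssim D^{-n}\bigl((t/D)^\beta+\varpi(t)\bigr).
\end{equation}
This is the interior gradient estimate of Dong and Kim \cite[proof of Theorem 1.5]{DK}, applied to $\Gamma_A(\cdot,y)$. Every exponent $\beta<1$ is obtained by taking the ratio of consecutive radii in their iteration small enough, see \cite{DEK}. Note that $\varpi$ is nondecreasing, $\varpi(2r)\le2\varpi(r)$ and $\omega_A\lesssim\varpi$.

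\subsection{Singular integrals and rectifiability}
Let $\sigma$ have growth $C_0$ and support in $B(0,1)$. Its Jones--Wolff potential is
\[
W_\sigma(x)=\int_0^\infty\Bigl(\inf_L\int_{B(x,r)}\frac{\dist(y,L)^2}{r^{n+2}}\,d\sigma(y)\Bigr)\frac{\sigma(B(x,r))}{r^n}\,\frac{dr}r,
\]
where $L$ runs over hyperplanes. We use three known results. Norms are in $L^2(\sigma)$, and constants may depend on $C_0$.
\begin{itemize}
\item[(K1)] (D\k{a}browski and Tolsa \cite[Theorem 1.1]{DT}.) If $K_{I,*}\sigma\in L^2(\sigma)$, then the principal value $K_I\sigma$ exists a.e.\ and $\int W_\sigma\,d\sigma\lesssim\|K_I\sigma\|^2+1$. For smooth $\sigma$, a linear change of variables gives the same bound with any $E\in\mathscr E$ in place of $I$.
\item[(K2)] (Girela-Sarri\'on \cite{Gi}.) If $k$ is odd and $|\nabla^jk(x)|\le|x|^{-n-j}$ for $j\le2$, then $\|k_*\sigma\|^2\lesssim\int W_\sigma\,d\sigma+1$. If $W_\sigma$ is bounded on $\supp\sigma$, then the Riesz transform is bounded on $L^2(\sigma)$, with a norm controlled by that bound.
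\item[(K3)] (Nazarov, Tolsa and Volberg \cite{NToVa,NToVb}; see \cite[Theorem 4.3]{AMT20}.) Suppose that the Riesz transform is bounded on $L^2(\sigma)$. Let $G''\subset G'$ be such that, for all $r\le2$, we have $\sigma(B(x,r))\ge r^n/p$ when $x\in G'$ and $\sigma(G'\cap B(x,r))\ge r^n/p$ when $x\in G''$. Then $\sigma$-almost all of $G''$ lies in a UR set, whose constant depends only on $p$, $C_0$ and the operator norm.
\end{itemize}

\begin{lemma}\label{l:max}
For $E\in\mathscr E$ and $0<\ve<1$ we have $\|\MM_\ve\sigma\|\lesssim\|K_{E,\ve}\sigma\|+1$.
\end{lemma}

\begin{proof}
The smooth measure $\tilde\sigma=\sigma*\rho_\ve$ has growth $C_0$. For $|w|\le1$, the growth bound gives
\[
\MM_\ve\sigma(x)\le\MM_0\tilde\sigma(x+\ve w)+C,\qquad|K_E\tilde\sigma(x+\ve w)-K_{E,\ve}\sigma(x)|\le C .
\]
By the Sobolev embedding in the matrix variable, $(\MM_0\tilde\sigma)^2$ is bounded by a finite sum of integrals $\int((\partial^\nu_{E'}K_{E'})_*\tilde\sigma)^2\,dE'$ over a neighborhood of $\mathscr E$. These kernels satisfy the hypothesis of (K2), up to a uniform constant. So (K2) and (K1) give $\|\MM_0\tilde\sigma\|_{L^2(\tilde\sigma)}\lesssim\|K_E\tilde\sigma\|_{L^2(\tilde\sigma)}+1$. Now square the two pointwise bounds and integrate against $\rho(w)\,dw\,d\sigma(x)$.
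\end{proof}

For $\eta>0$ put
\[
F_\eta=\{x:\sigma(B(x,r))\ge\eta r^n\text{ for all }0<r\le1\}.
\]

\begin{lemma}\label{l:UR}
Suppose that $\|\MM_0\sigma\|\le C_0$. For all $\eta,\eta'>0$ there is an $M$-UR set $\Sigma$ with $\sigma(F_\eta\setminus\Sigma)\le\eta'$, where $M=M(n,C_0,\eta,\eta')$. In particular, $\sigma|_{F_\eta}$ is rectifiable.
\end{lemma}

\begin{proof}
By (K1), there is a compact set $G\subset F_\eta$ with $\sigma(F_\eta\setminus G)\le\eta'/2$ on which $W_\sigma\lesssim1/\eta'$. By (K2), the Riesz transform is bounded on $L^2(\sigma|_G)$.

For a set $Y$, let $Y^t$ consist of the points $x\in Y$ such that $\sigma(Y\cap B(x,r))\ge t\sigma(B(x,r))$ for all $r$. The Besicovitch covering theorem gives $\sigma(Y\setminus Y^t)\lesssim t$. Apply (K3) to $\sigma|_G$ with $G'=G^t$, $G''=(G')^t$ and $p=2^n/(t\eta)$, where $t$ is a small multiple of $\eta'$.
\end{proof}

\section{A one-sided Rellich inequality}\label{s:rel}

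In this section points are $z=(x,y)\in\R^n\times\R$. We take $\ee=(0,1)$ and $L=\{y=0\}$, and $\nabla'$ is the gradient in $x$. Fix $E\in\mathscr E$ and let $a=\langle E\ee,\ee\rangle$. For $\xi\in\R^n$ put $E'[\xi]=\langle E(\xi,0),(\xi,0)\rangle$. Define
\[
X(p)=p_y\,Ep-\tfrac12\langle Ep,p\rangle\,\ee ,\qquad\text{so that}\qquad X(p)\cdot\ee=\tfrac12\bigl(ap_y^2-E'[p']\bigr).
\]
For smooth $v$, the Rellich identity reads $\dv X(\nabla v)=v_y\dv(E\nabla v)$.

\begin{lemma}\label{l:env}
Let $O\subset\R^n$ be bounded and open. Let $u$ be smooth near $\overline O\times[-t,t]$, with $\nu=\dv(E\nabla u)\ge0$. Put
\[
w(x,y)=\min_{y\le y'\le t}u(x,y'),\qquad m(x)=w(x,-t).
\]
Then $w_y\ge0$, and in the sense of distributions in $O\times(-t,t)$,
\begin{equation}\label{e:env}
\dv X(\nabla w)\le u_y^+\,\nu .
\end{equation}
Moreover, for $0\le\phi\in C_c^\infty(O)$,
\begin{multline}\label{e:rel}
\frac a2\int\phi\,\bigl[u_y^+(x,t)^2-u_y^+(x,-t)^2\bigr]dx+\frac12\int\phi\,\bigl(E'[\nabla m]-E'[\nabla'u(x,t)]\bigr)dx\\
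\le\int_{|y|<t}\phi\,u_y^+\,\nu\,dz+C\int_{|y|<t}|\nabla\phi|\,|\nabla u|^2\,dz .
\end{multline}
\end{lemma}

\begin{proof}
Clearly $w$ is nondecreasing in $y$. It is the minimum of the functions $u(x,y+\varsigma(t-y))$, $0\le\varsigma\le1$, which are bounded in $C^2$. So $w$ is locally Lipschitz and semiconcave. Its distributional Hessian is therefore the sum of a locally integrable part $D^2_aw$, which is the pointwise Hessian a.e., and a nonpositive singular part.

Denote mollification by a subscript $\ve$. Since $\partial_yw_\ve\ge0$,
\[
\dv X(\nabla w_\ve)=\partial_yw_\ve\,\tr(ED^2w_\ve)\le\partial_yw_\ve\,\bigl(\tr(ED_a^2w)\bigr)_\ve .
\]
Letting $\ve\to0$ gives $\dv X(\nabla w)\le w_y\tr(ED_a^2w)$. On $\{w<u\}$ the function $w$ is locally constant in $y$, so $w_y=0$. At a point of $\{w=u\}$ the function $u-w$ has a minimum. Hence $\nabla w=\nabla u$ and $D_a^2w\le D^2u$ a.e.\ on that set. This proves \eqref{e:env}.

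Integrate \eqref{e:env} against $\phi$ between the levels $y_1<y_2$, which is legitimate for a.e.\ $y_1,y_2$. The lateral term contains the factor $w_y$, so it lives on $\{w=u\}$. It is thus bounded by the last term of \eqref{e:rel}.

Now let $y_2\uparrow t$. At points of differentiability, $\nabla'w(x,y_2)=\nabla'u(x,y')$ for some $y'\in[y_2,t]$. If $u_y(x,t)>0$, then $w=u$ near $(x,t)$. So the lower limit of the flux through the top is at least
\[
\frac12\int\phi\,\bigl(a(u_y^+)^2-E'[\nabla'u]\bigr)(x,t)\,dx .
\]
Finally let $y_1\downarrow-t$. We have $0\le w_y\le u_y^+$, and $w(\cdot,y_1)\to m$ uniformly. The lower semicontinuity of $\int\phi\,E'[\nabla\,\cdot\,]$ gives \eqref{e:rel}.
\end{proof}

\begin{proposition}\label{p:flat}
Let $U_0$ be a ball centered on $L$. Let $u_k$ be smooth in $U_0$, with $\nu_k=\dv(E\nabla u_k)\ge0$. Suppose that $u_k\to u$ uniformly and in $W^{1,2}(U_0)$, and that $\dv(E\nabla u)=g\,\HH^n|_L$ with $0\le g\le aN$. Then
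\[
\liminf_{k\to\infty}\int_{U_0}\Phi_N(\partial_yu_k)\,d\nu_k\ge\frac1{12a^2}\int_{U_0\cap L}g^3\,dx .
\]
\end{proposition}

\begin{proof}
The function $u$ is a single layer potential plus a solution. By the classical jump relations there is a function $b$ such that, as $t\downarrow0$,
\[
\nabla'u(\cdot,\pm t)\to\nabla'u(\cdot,0),\qquad u_y(\cdot,\pm t)\to b^\pm:=b\pm\frac g{2a}\qquad\text{in }L^2_{\rm loc}(U_0\cap L).
\]
Fix $\phi\in C_c^\infty(U_0\cap L)$ with $0\le\phi\le1$, and $\varsigma\ge0$. Any subsequence has a further subsequence along which $\nabla u_k(\cdot,\pm t)\to\nabla u(\cdot,\pm t)$ in $L^2(\supp\phi)$ for a.e.\ small $t$.

Apply \eqref{e:rel} to $u_k-\varsigma y$. Let first $k\to\infty$, and then $t\to0$. In this iterated limit the last term of \eqref{e:rel} vanishes, and $m$ tends uniformly to $u(\cdot,0)$. By lower semicontinuity, the second term on the left has nonnegative lower limit. We obtain
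\[
\liminf_k\int_{U_0}\phi\,(\partial_yu_k-\varsigma)^+\,d\nu_k\ge a\int\phi(x)\int_{b^-(x)}^{b^+(x)}(p-\varsigma)^+\,dp\,dx .
\]
By reflection in $L$, the same holds with $(-\partial_yu_k-\varsigma)^+$ and $(-p-\varsigma)^+$. Add the two inequalities and integrate over $0<\varsigma<N$, using \eqref{e:Phi} and Fatou's lemma. Since $\Phi_N$ is even and convex,
\[
a\int_{b^-}^{b^+}\Phi_N(p)\,dp\ge a\int_{-g/2a}^{g/2a}p^2\,dp=\frac{g^3}{12a^2}.
\]
It remains to let $\phi\uparrow1$.
\end{proof}

The next result replaces Proposition \ref{p:flat} when there is no flatness.

\begin{proposition}\label{p:harm}
Let $u_k$ be smooth in $U_0$, with $\nu_k=\dv(E\nabla u_k)\ge0$. If $u_k\to u$ uniformly and $\int_{U_0}|\nabla u_k|\,d\nu_k\to0$, then $L_Eu=0$ in $U_0$.
\end{proposition}

\begin{proof}
By a linear change of variables we may take $E=I$. The limit $u$ is subharmonic, so it suffices to show that it is a viscosity supersolution. Suppose that a quadratic polynomial $P$ with $\Delta P>0$ touches $u$ from below at a point, say $0$. We may assume that the contact is strict.

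\emph{Case 1: $\nabla P(0)\ne0$.} Rotate so that $P_y\ge c>0$ in the cylinder $\mathcal C_{2t}=\{|x|\le2t,\,|y|\le2t\}$, where $t$ is small. Let $w_k$ and $w$ be the envelopes of $u_k$ and $u$ in $\mathcal C_t$, as in Lemma \ref{l:env}. Then $w_k\to w$ uniformly. Since $P$ increases in $y$, we have $w\ge P$, with equality only at $0$.

Fix a small $\ve>0$. For large $k$, the equation
\[
P(z-\psi_k(z)\ee)=\min\{P(z),\,w_k(z)-\ve\}
\]
defines a Lipschitz function $0\le\psi_k\le t$, supported in $\mathcal C_{t/2}$. Moreover $\liminf\int\psi_k>0$. On $\{\psi_k>0\}$ we have $\nabla w_k=p+q$, where $p=\nabla P(z-\psi_k\ee)$ and $q=-p_y\nabla\psi_k$. Expanding $X$ gives
\[
X(p+q)\cdot q-X(p)\cdot q=\tfrac12(p_y+\partial_yw_k)|q|^2\ge0 .
\]
Together with \eqref{e:env}, this yields
\[
-\int X(p)\cdot\nabla\psi_k\le-\int X(\nabla w_k)\cdot\nabla\psi_k\le t\int|\nabla u_k|\,d\nu_k\to0 .
\]
On the other hand, the field $\int_0^{\psi_k(z)}X(\nabla P(z-\varsigma\ee))\,d\varsigma$ has compact support, so its divergence has integral zero. Thus
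\[
-\int X(p)\cdot\nabla\psi_k=\iint_0^{\psi_k(z)}(P_y\Delta P)(z-\varsigma\ee)\,d\varsigma\,dz\ge c\,\Delta P\int\psi_k ,
\]
which is a contradiction.

\emph{Case 2: $\nabla P(0)=0$.} We use a device of Imbert and Silvestre \cite{IS}. Let $\xi$ be a unit eigenvector of $D^2P$ with eigenvalue $\lambda_0>0$. For small $\ve$, the function $u-P-\ve|\xi\cdot z|$ has a local minimum at a point $z_\ve$ near $0$. Changing the sign of $\xi$ if necessary, we have $\xi\cdot z_\ve\ge0$. Then $P+\ve\,\xi\cdot z$, plus a constant, touches $u$ from below at $z_\ve$. Its derivative there in the direction $\xi$ is $\lambda_0\,\xi\cdot z_\ve+\ve>0$. This is excluded by Case 1.
\end{proof}

\section{Pointwise estimates for the kernel}\label{s:ker}

Let $A\in\mathrm{DMO}$, and put
\[
\omega_j=\omega_A(2^{-j}),\qquad d_j=2^{-j}+\sum_{i\ge0}2^{-|i-j|}\omega_i,\qquad d(r)=\sum_{2^{-j}\le2r}d_j .
\]
Then $d(r)\to0$ as $r\to0$, at a rate depending only on the data. Fix $x$, and let $A_j$ be the mean of $A$ on $B(x,2^{-j})$. Note that $|A_{j+1}-A_j|\lesssim\omega_j$.

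\begin{lemma}\label{l:ker}
There are matrices $\mathsf M_j=\mathsf M_j(x)$, $j\ge3$, with $|\mathsf M_{j+1}-\mathsf M_j|\lesssim\omega_j$ and $\mathsf M_j\to I$, such that
\begin{equation}\label{e:ker}
|\nabla_1\Gamma_A(x,y)-\mathsf M_jK_{A_j}(x-y)|\lesssim d_j2^{jn}\qquad\text{if }2^{-j}\le|x-y|\le2^{1-j}.
\end{equation}
\end{lemma}

\begin{proof}
Let $V(z)=\nabla_1\Gamma_A(x,z)$. We claim that
\begin{equation}\label{e:orth}
\int A\nabla\varphi\cdot\nabla V=0
\end{equation}
whenever $\varphi\in W^{1,1}$ is supported in $\overline{B(x,1)}$ and $|\nabla\varphi(z)|\le C|z-x|$ near $x$. If $\varphi$ is smooth and constant near $x$, this follows by differentiating in $x'$ the identity $\int A\nabla\varphi\cdot\nabla_2\Gamma_A(x',\cdot)=\varphi(x')$. The general case follows by approximation, using \eqref{e:size}.

Take $\psi_j=\psi(2^j(\cdot-x))$, where $\psi\in C_c^\infty(B(0,1/2))$ equals $1$ on $B(0,1/4)$. Take also $\zeta\in C_c^\infty(B(x,1))$ equal to $1$ on $B(x,1/2)$. With $l_\xi(z)=\xi\cdot(z-x)$, define
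\[
\mathsf M_j\xi=\int V\,L_{A_j}(\psi_jl_\xi)\,dz .
\]
The integrand lives in an annulus of radius comparable to $2^{-j}$. By \eqref{e:orth} applied to $\varphi=(\psi_{j+1}-\psi_j)l_\xi$,
\[
(\mathsf M_{j+1}-\mathsf M_j)\xi=\int V\,(L_{A_{j+1}}-L_{A_j})(\psi_{j+1}l_\xi)+\int(A_j-A)\nabla\varphi\cdot\nabla V .
\]
By \eqref{e:size}, both terms are $O(\omega_j|\xi|)$.

Now let $y$ be as in \eqref{e:ker}. Put $v=\Gamma_{A_j}(\cdot-y)$, $\xi=\nabla v(x)$ and $\varphi=\zeta v-\psi_jl_\xi$. Integrating by parts and using \eqref{e:orth}, we get
\[
V(y)-\mathsf M_j\xi+O(1)=\int A_j\nabla\varphi\cdot\nabla V=\int(A_j-A)\nabla\varphi\cdot\nabla V .
\]
Here the term $O(1)$ comes from the derivatives of $\zeta$. We have $|\nabla\varphi|\lesssim2^{j(n+1)}|z-x|$ on $B(x,2^{-j-2})$, and $|\nabla\varphi|\lesssim|z-y|^{-n}$ everywhere.

Split the last integral into dyadic annuli of radius $2^{-i}$. We center them at $x$ for all $i\ge0$, except near $y$, where we use annuli centered at $y$ with $i\ge j$. On such an annulus the mean of $|A-A_j|$ is $\lesssim\sum\omega_l$, the sum being over $l$ between $i$ and $j$. So the annulus contributes $\lesssim2^{jn}2^{-|i-j|}\sum\omega_l$. Summing over $i$ gives \eqref{e:ker}.

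Finally, $\mathsf M_j$ has a limit $\mathsf M$. The matrices $A(x+2^{-j}\cdot)$ converge locally uniformly to $A(x)$. So their fundamental solutions converge to $\Gamma_{A(x)}$ off the diagonal (see \cite[Section 7]{MMP}). By \eqref{e:mod}, the gradients converge too. Then \eqref{e:ker} gives $\mathsf MK_{A(x)}=K_{A(x)}$ on an annulus, so $\mathsf M=I$.
\end{proof}

\begin{lemma}\label{l:comp}
Let $\sigma$ have growth $C_0$ and support in a ball $B$ with $r(B)\le1/16$. Let $E_B$ be the symmetric part of $\bar A_B$. For $E\in\mathscr E$, $x\in B$ and $\ve>0$,
\[
|T_\ve\sigma(x)-K_{E,\ve}\sigma(x)|\lesssim\bigl(d(r(B))+|E-E_B|\bigr)\bigl(C_0+\MM_\ve\sigma(x)\bigr).
\]
\end{lemma}

\begin{proof}
Let $2^{-j_0}\le2r(B)<2^{1-j_0}$, and put $Y_j=\mathsf M_jK_{A_j}$. Apply \eqref{e:ker} on each annulus and sum by parts. Up to an error $O(C_0d(r(B)))$, we find that $T_\ve\sigma(x)$ equals
\[
\int_{|x-y|>\ve}Y_{j_0}(x-y)\,d\sigma(y)+\sum_{j>j_0}\int_{\ve<|x-y|\le2^{1-j}}(Y_j-Y_{j-1})(x-y)\,d\sigma(y).
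\]
The $j$th term of the sum is $\lesssim\omega_{j-1}\MM_\ve\sigma(x)$. For the first integral use $|\mathsf M_{j_0}-I|+|A_{j_0}-\bar A_B|\lesssim d(r(B))$.
\end{proof}

\section{Approximation by smooth measures}\label{s:smooth}

Fix $E\in\mathscr E$ and $N\ge1$, and write $K=K_E$ and $\Phi=\Phi_N$. Fix also concentric balls $U_0\Subset U\Subset B(0,1)$ and a bounded smooth vector field $H$ on $U$. In this section $J=\theta_\sigma/\langle E\nn,\nn\rangle$.

\begin{lemma}\label{l:smooth}
Let $\sigma$ have growth $C_0$ and support in $B(0,1)$, with $\|\MM_0\sigma\|_{L^2(\sigma)}\le C_0$. Let $\eta$ be small, and put $\vartheta=\eta^{1/(n+1)}$ and $\gamma=\vartheta^{1/(2n)}$. For $0<s<\vartheta$ there are smooth measures $\nu_s$ with growth $C$, obtained by moving the mass of $\sigma$ a distance at most $\vartheta$, such that
\[
\limsup_{s\to0}\Bigl(\int_{U_0}\Phi(K\nu_s+H)\,d\nu_s-\int_U|K_s\sigma+H|^2\,d\sigma\Bigr)\le\frac1{12}\int_{U\cap F_\eta}J^2\,d\sigma+C\gamma^{1/2}.
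\]
The constant $C$ depends only on $C_0$ and the objects fixed above.
\end{lemma}

\begin{proof}
Put $P(x,r)=\sum_{j\ge0}2^{-j}\sigma(B(x,2^jr))/(2^jr)^n$, so that $P\le2C_0$.

\emph{Step 1: balls of low density.} If $x\notin F_\eta$, there is $t\le1$ with $\sigma(B(x,t))<\eta t^n$. Let $r$ be the first of the radii $4^{-i}\vartheta t$, $i\ge1$, for which $\sigma(B(x,4r))\le4^{n+2}\sigma(B(x,r))$. It exists for $\sigma$-a.e.\ such $x$. At all radii between $r$ and $t$ the density is $\lesssim\vartheta^{-n}\eta=\vartheta$. Also $r\le\vartheta t$. Hence $P(x,r)\lesssim\vartheta$.

By the Besicovitch theorem, finitely many of these balls $B_i=B(x_i,r_i)$, with bounded overlap, cover the complement of $F_\eta$ up to measure $\gamma$. Thus $\sum_i\sigma(4B_i)\le C$. We order them so that $r_1\ge r_2\ge\cdots$.

By averaging, we can choose $r_i'\in[r_i,2r_i]$ so that the $\gamma r_i$-neighborhood $S_i$ of $\partial B(x_i,r_i')$ satisfies $\sigma(S_i)\lesssim\gamma\sigma(4B_i)$. Define
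\[
Q_i=B(x_i,r_i')\setminus\bigcup_{j<i}\overline{B(x_j,r_j')},\qquad\phi_i=\min\Bigl\{1,\frac{\dist(\cdot,Q_i^c)}{\gamma r_i}\Bigr\},\qquad\ell=\frac14\sum_i\gamma r_i\phi_i .
\]
The sets $Q_i$ are disjoint, so $\ell$ is $\frac14$-Lipschitz. We split space into the cores $Q_i^\circ=\{\phi_i=1\}$, the set $Z=F_\eta\cap\{\ell=0\}$, and the remainder $Z'$. The ordering of the radii gives $Q_i\setminus Q_i^\circ\subset\bigcup_jS_j$. Therefore $\sigma(Z')\lesssim\gamma$.

\emph{Step 2: the smooth measure.} Put $\ell_s=\max\{\ell,s\}$ and
\[
\nu_s=\int\rho_{\ell_s(x)}(\cdot-x)\,d\sigma(x).
\]
Since $\ell_s$ is $\frac14$-Lipschitz, $\nu_s$ has growth $C$. Let $z=x+\ell_s(x)w$ with $|w|\le1$. If $|x'-x|\ge3\ell_s(x)$, then $|z-x'|\ge\ell_s(x')$, and so $K*\rho_{\ell_s(x')}(z-x')=K(z-x')$. Otherwise $\ell_s(x')\approx\ell_s(x)$. It follows that
\begin{equation}\label{e:field}
|K\nu_s(z)-K_{\ell_s(x)}\sigma(x)|\lesssim P(x,\ell_s(x)).
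\end{equation}
Fix a ball $U_1$ with $U_0\Subset U_1\Subset U$. For small $\eta$,
\[
\int_{U_0}\Phi(K\nu_s+H)\,d\nu_s\le\int_{U_1}\int\Phi\bigl((K\nu_s+H)(x+\ell_s(x)w)\bigr)\rho(w)\,dw\,d\sigma(x).
\]
By \eqref{e:field}, the points $x\in Z'$ contribute at most $C\int_{Z'}(K_*\sigma+1)\,d\sigma\lesssim\gamma^{1/2}$.

\emph{Step 3: the cores.} Let $Q_i^\circ$ meet $U_1$, and let $s<\gamma r_i/4$. Put
\[
p_i=H(x_i)+\int_{(4B_i)^c}K(x_i-x')\,d\sigma(x').
\]
For $x\in Q_i^\circ$ we have $\ell_s(x)=\gamma r_i/4$. So \eqref{e:field} gives $|(K\nu_s+H)(z)-p_i|\lesssim\gamma^{-n}\vartheta\le\gamma$.

Since $K$ is odd and $\phi_i$ is $(\gamma r_i)^{-1}$-Lipschitz,
\[
\Bigl|\int\phi_i\,K_s(\sigma|_{4B_i})\,d\sigma\Bigr|\lesssim\frac1{\gamma r_i}\iint_{4B_i\times4B_i}\frac{d\sigma(x)\,d\sigma(x')}{|x-x'|^{n-1}}\lesssim\frac{\vartheta^{1/n}}\gamma\,\sigma(4B_i)=\gamma\,\sigma(4B_i).
\]
Here we used $\sigma(4B_i\cap B(x,t))\lesssim\min\{t^n,\vartheta r_i^n\}$. On $Q_i$, the rest of $K_s\sigma+H$ equals $p_i+O(\vartheta)$. Since $\Phi$ is convex and Lipschitz, Jensen's inequality gives
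\[
\Phi(p_i)\int\phi_i\,d\sigma\le\int\phi_i\,\Phi(K_s\sigma+H)\,d\sigma+C\gamma\,\sigma(4B_i).
\]
So the cores contribute at most $\sum_i\int_U\phi_i\,|K_s\sigma+H|^2\,d\sigma+C\gamma$.

\emph{Step 4: the set $Z$.} By Lemma \ref{l:UR}, $\sigma|_Z$ is rectifiable. Hence at $\sigma$-a.e.\ $x\in Z$ the blow-ups of $\sigma|_Z$ converge to $\theta_\sigma(x)\HH^n|_{\nn^\perp}$, while $\sigma|_{Z^c}$ has density zero. Fix such a point and consider
\[
q_s(w)=K\nu_s(x+sw)-K_s\sigma(x),\qquad|w|\le1 .
\]
By \eqref{e:field}, $|q_s|\le C$. The proof of \eqref{e:field} also shows that the contribution of $\sigma|_{Z^c}$ to $q_s$ tends to $0$. After rescaling, $\sigma|_Z$ is integrated against a fixed bounded kernel, which is continuous off a sphere and is $O(|x'|^{-n-1})$ at infinity. So we may pass to the blow-up.

The field of $\HH^n|_{\nn^\perp}$ at $w$ is $-\operatorname{sgn}(w\cdot\nn)\,\nn/(2\langle E\nn,\nn\rangle)$, and its truncations vanish on $\nn^\perp$. Convolving with $\rho$, we get
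\[
q_s(w)\to q(w)=-J(x)\bigl(G(w\cdot\nn)-\tfrac12\bigr)\nn ,
\]
where $G$ is the distribution function of $w\cdot\nn$ under $\rho\,dw$. The variable $G(w\cdot\nn)$ is uniformly distributed on $[0,1]$. So $q$ has mean $0$ and mean square $J(x)^2/12$. Since $D^2\Phi\le2I$, every vector $p$ satisfies
\[
\int\Phi(p+q(w))\rho(w)\,dw\le\Phi(p)+\frac{J(x)^2}{12}.
\]
By dominated convergence, $Z$ contributes at most $\int_{U\cap Z}(|K_s\sigma+H|^2+J^2/12)\,d\sigma+o(1)$ as $s\to0$. The lemma follows because $\mathbf 1_Z+\sum_i\phi_i\le1$.
\end{proof}

\section{The single layer potential and quantitative rectifiability}\label{s:proof}

\subsection{Reduction to subsolutions with constant coefficients}
Let $(A_k,\mu_k,B_k)$ satisfy (a), (b) and (d), with the same data and $\lambda=1/k$. Suppose that $\osc(\mu_k,B_k)$ is bounded. We translate, dilate and multiply $\mu_k$ by a constant, so that $B_k$ becomes $B=B(0,1)$ and $\mu_k(B)=1$. This does not change $\QQ$. After passing to a subsequence, $\mu_k|_B$ converges weakly to a measure $\mu$, and the means of $A_k$ on $B$ converge to a matrix with symmetric part $E$.

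\begin{proposition}\label{p:red}
Let $N\ge1$, and let $U_0\Subset B$ be a concentric ball with $\mu(U_0)>0$. Along a subsequence there are $k$-UR sets $\Sigma_k$ and smooth functions $u_k$ on $U_0$ with the following properties. The measures $\nu_k=\dv(E\nabla u_k)$ are nonnegative and have bounded mass. The functions $u_k$ converge uniformly and in $W^{1,2}(U_0)$ to a solution $u$ of $\dv(E\nabla u)=\mu$. Finally,
\begin{equation}\label{e:red}
\int_{U_0}\Phi_N(\nabla u_k)\,d\nu_k\le\QQ(\mu_k,B,\Sigma_k)+o(1).
\end{equation}
\end{proposition}

\begin{proof}
Fix a concentric ball $U$ with $U_0\Subset U\Subset B$, and $\chi\in C_c^\infty(B)$ with $0\le\chi\le1$ and $\chi=1$ near $\overline U$. The measures $\sigma_k=\chi\mu_k$ have uniformly bounded growth. We write $K=K_E$, and $\|\cdot\|$ for the norm of $L^2(\sigma_k)$. The operator $T$ is that of the rescaled matrix $A_k$. For each $k$, let $\ve\to0$ along a sequence realizing $\osc(\mu_k,B)$, and let $c_{k,\ve}$ be the best constants.

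\emph{Step 1: the far field.} Put $H_k=T(\mu_k|_{(2B)^c})$ on $B$, and $G_k=T((1-\chi)\mu_k)$ on $\overline U$. Sum \eqref{e:mod} over the annuli $2^{j+1}B\setminus2^jB$, using (a) and (d). This gives
\begin{equation}\label{e:far}
|H_k(x)-H_k(x')|\le C|x-x'|^\alpha+C/k .
\end{equation}
The same bound holds for $G_k$ on $\overline U$, and $|G_k-H_k|\le C$ there.

\emph{Step 2: an a priori bound.} By \eqref{e:size}, (a) and (b), for $x\in B$ we have
\[
|T_\ve\sigma_k(x)-\chi(x)T_\ve(\mu_k|_{2B})(x)|\lesssim\int_{2B}|x-y|^{1-n}\,d\mu_k(y)\le C .
\]
Put $b_{k,\ve}=c_{k,\ve}-H_k(0)$. Since the oscillation is bounded, \eqref{e:far} yields $\|T_\ve\sigma_k-b_{k,\ve}\chi\|\le C$. Let $m_\ve=\|\MM_\ve\sigma_k\|$, which is finite. Lemma \ref{l:comp}, applied before rescaling, gives numbers $\kappa_k\to0$ with
\begin{equation}\label{e:TK}
\|T_\ve\sigma_k-K_\ve\sigma_k\|\le\kappa_k(1+m_\ve).
\end{equation}
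Now $\int K_\ve\sigma_k\,d\sigma_k=0$ by antisymmetry, while $\int\chi\,d\sigma_k$ is bounded below. Hence
\[
|b_{k,\ve}|+\|K_\ve\sigma_k\|\le C+C\kappa_km_\ve .
\]
By Lemma \ref{l:max}, $m_\ve\le C+C\kappa_km_\ve$. So, for large $k$, we have $m_\ve\le C$ and $|b_{k,\ve}|\le C$. By monotone convergence, $\|\MM_0\sigma_k\|\le C$.

\emph{Step 3: the limit of the far field.} We may now assume that $c_{k,\ve}\to c_k$ as $\ve\to0$. By Steps 1 and 2, a subsequence of $G_k-c_k$ converges uniformly on $\overline U$. The limit is a gradient $\nabla h$, because each $G_k$ is one.

Let $\bar A_k$ be the mean of $A_k$ on $B$. Since $\dv(A_kG_k)=0$ in $U$,
\[
\dv\bigl(A_k(G_k-c_k)\bigr)=-\dv\bigl((A_k-\bar A_k)c_k\bigr).
\]
By \eqref{e:size}, $|c_k|\lesssim\sum_j\mu_k(2^jB)2^{-jn}$. So (d) shows that $(A_k-\bar A_k)c_k\to0$ in $L^1(B)$. Hence $L_Eh=0$ in $U$.

For small $\ve$ we have $T_\ve\mu_k=T_\ve\sigma_k+G_k$ on $U$. Thus \eqref{e:TK} gives
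\begin{equation}\label{e:osc}
\liminf_{\ve\to0}\int_U|K_\ve\sigma_k+\nabla h|^2\,d\sigma_k\le\osc(\mu_k,B)+o(1).
\end{equation}

\emph{Step 4: smoothing.} Let $\eta_k\to0$ so slowly that Lemma \ref{l:UR} provides $k$-UR sets $\Sigma_k$ with $\sigma_k(F_{\eta_k}\setminus\Sigma_k)\le\eta_k$. Apply Lemma \ref{l:smooth} to $\sigma_k$, with $\eta=\eta_k$ and $H=\nabla h$. Take $\nu_k=\nu_s$ for a small $s$ which nearly realizes the lower limit in \eqref{e:osc}. Then $u_k=-\Gamma_E*\nu_k-h$ satisfies \eqref{e:red}. Indeed, $J$ is bounded, and replacing $E$ by $\bar A_k$ changes it by $o(1)$.

The measures $\nu_k$ converge weakly to $\chi\mu$ and have uniformly bounded growth. Hence $\Gamma_E*\nu_k$ converges locally uniformly, and $K\nu_k$ converges in $L^1_{\rm loc}$. For $p<\infty$ and small $\varsigma>0$, H\"older's inequality and the growth bound give
\[
|K\nu_k(z)|^p\lesssim\int|z-x|^{-n-\varsigma}\,d\nu_k(x)
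\]
on bounded sets. So $K\nu_k$ is bounded in $L^p_{\rm loc}$, and it converges in $L^2_{\rm loc}$.
\end{proof}

\subsection{The proof of Theorem \ref{t:sharp}}
Suppose that the theorem fails for some $\kappa$. For each $k$ take a counterexample with $\delta=\lambda=1/k$ and $M=k$. The oscillations are at most $\tau_*\le\Lambda^2/(12v_n^2)$, so Proposition \ref{p:red} applies. After rotations, the hyperplane $L$ does not depend on $k$.

By (b) and (c), the limit is $\mu=g\,\HH^n|_{L\cap B}$, with $g$ bounded and $\int g=1$. In particular it gives no mass to $\partial B$. By H\"older's inequality, $\int g^3\ge v_n^{-2}$. Let $a=\langle E\ee,\ee\rangle$. Choose $N\ge1+\|g\|_\infty/a$, and choose $U_0$ with $\int_{U_0\cap L}g^3\ge(1-\kappa/2)v_n^{-2}$. Since $\Phi_N(\nabla u_k)\ge\Phi_N(\partial_\ee u_k)$, Propositions \ref{p:red} and \ref{p:flat} give
\[
\liminf_k\QQ(\mu_k,B,\Sigma_k)\ge\frac{1-\kappa/2}{12\,v_n^2a^2}.
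\]
The thresholds $\tau_*$ of our counterexamples converge to $1/(12v_n^2a^2)$. So \eqref{e:main} holds for large $k$, a contradiction.\qed

\subsection{The proof of Theorem \ref{t:noflat}}
Otherwise, for each $k$ there is a counterexample with $c=\lambda=1/k$ and $M=k$. The limit measure satisfies $\mu(\overline{sB})\ge1-s$. Apply Proposition \ref{p:red} with $N=1$ and $U_0\supset\overline{sB}$. We get $\int_{U_0}\Phi_1(\nabla u_k)\,d\nu_k\to0$. Since $|p|\le t+\Phi_1(p)/t$ for $0<t\le1$, also $\int_{U_0}|\nabla u_k|\,d\nu_k\to0$. By Proposition \ref{p:harm}, $\mu(U_0)=0$, a contradiction. The last assertion of the theorem follows from the bound on $J$.\qed

\section{Examples}\label{s:ex}

\subsection{Sharpness of Theorem \ref{t:sharp}}
Let $A$ be constant and use the coordinates of Section \ref{s:rel}. By scale invariance we may take $B=B(0,1)$. For $s\in[-1,1]$ and small $h$, let $\mu$ be the restriction to $\{|x|<1/h\}$ of
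\[
\HH^n|_{L\cap\{x_1<s\}}+\frac1{2h}\,\mathcal L^{n+1}|_{\{x_1>s,\ |y|<h\}}.
\]
Then $\Theta(B)\to v_n$ as $h\to0$. The hypotheses hold with bounded $\CC_1$, with $\CC_2\to1$ and with $\delta=h$.

The field of the whole plane vanishes on the plane. Inside the whole slab, the field of the slab is $-y\,\ee/(2ah)$. These two measures have the same projection onto $L$. So, at distance $t$ from $\{x_1=s\}$, the field of $\mu$ in $B$ differs from that of the relevant model by at most
\[
Ch+C\int_t^\infty\min\{1,h/\varrho\}\,\frac{d\varrho}\varrho .
\]
This tends to $0$ in $L^2(\mu|_B)$.

Let $f\in[0,1]$ be the fraction of the disc $L\cap B$ on which $x_1<s$. We obtain $\osc(\mu,B)\to(1-f)\tau_*$. A UR set gives no mass to the slab, and $J=1/a$ on the plane. Hence every UR set $\Sigma$ satisfies
\[
\mu(B\cap\Sigma)\le(f+o(1))\mu(B),\qquad\QQ(\mu,B,\Sigma)\le\tau_*+o(1).
\]
For $s=-1$ we have $\mu(B\cap\Sigma)=0$, while $\osc(\mu,B)\to\tau_*$. This proves the sharpness claims made after Corollary \ref{c:crit}.

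\subsection{The proof of Proposition \ref{p:counter}}
Fix $\gamma<\gamma_1<\alpha$. For $k\ge2$ put $r_k=2^{-k}/10$ and $h_k=r_k/k$. Let $m$ be the continuous function which equals $1$ on $[0,1]$, increases linearly by $r_k^{\gamma_1}$ on each interval $\{|t-1-2^{-k}|\le h_k\}$, and is constant between and after these intervals. It is bounded, and it is $\gamma$-H\"older because $\sum_kr_k^{\gamma_1}h_k^{-\gamma}<\infty$. Define
\[
A(z)=m(|z|)\,I,\qquad\mu=\delta_0+\frac{m'(|z|)}{|\mathbb S^n|\,|z|^n}\,dz .
\]
A direct computation gives $L_A\Gamma_I=\mu$. Since $\Gamma_I$ vanishes at infinity, it is the single layer potential of $\mu$ for $L_A$. Thus $T\mu=\nabla\Gamma_I$ is smooth away from $0$.

Let $B_k$ have radius $r_k$ and center on the sphere $\{|z|=1+2^{-k}\}$. The ball $3B_k$ meets only the $k$th shell of $\mu$. We have $\Theta(B_k)\approx r_k^{\gamma_1}$, and $\Theta(tB_k)\lesssim(tr_k)^{\gamma_1}$ for $t\ge1$. This gives (a), since $\gamma_1<\alpha$.

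On $3B_k$, the measure $\mu$ is a superposition of surface measures of concentric spheres, with total weight comparable to $r_k^{\gamma_1}$. These spheres pass within distance $h_k$ of the center of $B_k$. This gives (b), the thin boundary condition, and (c) with $\delta\lesssim1/k$. The Riesz transform is uniformly bounded from $L^2$ of one of these spheres to $L^2$ of another. So its norm on $L^2(\mu|_{B_k})$ is $\lesssim\Theta(B_k)$. The same holds for the kernel $\nabla_1\Gamma_A$, because Lemma \ref{l:ker} gives
\[
\nabla_1\Gamma_A(x,y)=m(|x|)^{-1}K_I(x-y)+O(|x-y|^{\gamma-n}).
\]
Finally, $T\mu$ varies by $O(r_k)$ on $B_k$. Hence $\osc(\mu,B_k)\lesssim r_k^{2-2\gamma_1}\to0$, although $\mu|_{B_k}$ is absolutely continuous with respect to Lebesgue measure.\qed

\end{document}
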